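\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sat}{sat}

\title{Minimizing the number of edges in $K_{s,t,\dots,t}$-saturated multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-partite $k$-uniform hypergraph with classes of size $n$ is $H$-saturated if it is $H$-free, but every missing edge completes a copy of $H$. For graphs, Gan, Kor\'andi, and Sudakov proved that the `ordered' and `unordered' saturation numbers of $K_{s,t}$ differ by only a constant, and they asked for asymptotically tight bounds in the unordered hypergraph problem. We show that the hypergraph problem behaves differently. For all $k\ge 2$ and $s<t$, we determine the unordered saturation number of $K_{s,t,\dots,t}$ up to a relative error of $1/k+o(1)$. When $k\ge 3$, its leading coefficient lies strictly between those of the weak and the ordered saturation numbers. For $k=3$ we find the leading coefficient at both ends of the range of $s$: if $s=1$ or $s=t-1$, then the saturation number of $K_{s,t,t}$ is $\left(\frac32(s+t-2)+o(1)\right)n^2$. The construction attaining this value is a discrete tropical hyperplane.
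\end{abstract}

\section{Introduction}

We begin with the setting. Let $K^k_n$ be the complete $k$-partite $k$-uniform hypergraph with classes of size $n$, and let $K_{p_1,\dots,p_k}$ be the one with classes of sizes $p_1,\dots,p_k$. A subhypergraph $G$ of $K^k_n$ is \emph{strongly $H$-saturated} if adding any missing edge of $K^k_n$ creates a new copy of $H$. If $G$ is also $H$-free, then it is \emph{$H$-saturated}. We write $\sat(K^k_n,H)$ for the least number of edges in an $H$-saturated subhypergraph. In the \emph{weak} version of the problem, the missing edges are added one after another, and each may use the earlier ones to complete its copy of $H$.

The bipartite case goes back to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. In the `ordered' problem, only those copies of $K_{p_1,\dots,p_k}$ count which have $p_i$ vertices in the $i$th class for every $i$. Wessel \cite{W} and Bollob\'as \cite{B} solved it for graphs, and Alon \cite{A} solved it for all $k$. The answer is
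\begin{equation}\label{ordered}
n^k-\prod_{i=1}^k(n-p_i+1)=\Big(\sum_{i=1}^k(p_i-1)+o(1)\Big)n^{k-1}.
\end{equation}
We are concerned with the `unordered' problem, in which every copy counts. Its weak version was solved by Moshkovitz and Shapira \cite{MS}, after a special case was settled in \cite{BBMR}; see \cite{BTT,T} for later extensions. If $p_1$ is the smallest size, then the weak saturation number is
\begin{equation}\label{weak}
\big(k(p_1-1)+o(1)\big)n^{k-1}.
\end{equation}

For graphs, it is \eqref{ordered} that predicts the saturation number. Moshkovitz and Shapira conjectured that $\sat(K^2_n,K_{s,t})=(s+t-2)n-\lfloor (s+t-2)^2/4\rfloor$ for large $n$, and observed that this holds for $s=1$. Gan, Kor\'andi, and Sudakov \cite{GKS} proved the formula up to an additive constant, and Chakraborti, Chen, and Hasabnis \cite{CCH} proved it for $s=t-1$. At the end of \cite{GKS}, the authors asked for an asymptotically tight bound for $k$-partite hypergraphs. For $k\ge3$ and unequal sizes, the only published estimate that we know is the lower bound \eqref{weak}.

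We address their question for $K_{s,t,\dots,t}$, which has one class of size $s$ and $k-1$ classes of size $t$. Our main result gives the leading coefficient for $3$-uniform hypergraphs when $s=1$ or $s=t-1$, the two cases treated for graphs in \cite{MS} and \cite{CCH}.

\begin{theorem}\label{main1}
Let $1\le s<t$ be fixed, with $s=1$ or $s=t-1$. Then
\[
\sat(K^3_n,K_{s,t,t})=\left(\frac{3(s+t-2)}{2}+o(1)\right)n^2 .
\]
\end{theorem}

For example, the coefficient for $K_{1,2,2}$ is $3/2$, whereas \eqref{ordered} gives $2$ and \eqref{weak} gives $0$. For all other parameters, we have the following estimate.

\begin{theorem}\label{main2}
Let $k\ge2$ and $1\le s<t$ be fixed. Then
\[
\frac{k(s+t-2)-(t-s)}{2}-o(1)\ \le\ \frac{\sat(K^k_n,K_{s,t,\dots,t})}{n^{k-1}}\ \le\ \frac{k(s+t-2)}{2}+o(1).
\]
\end{theorem}

The two sides differ by at most a $1/k$ fraction of the upper bound, whatever $s$ and $t$ are. The lower bound exceeds the coefficient in \eqref{weak} by $(k-1)(t-s)/2$. The upper bound is smaller than the coefficient in \eqref{ordered} by $(k-2)(t-s)/2$. Thus, for this family, the ordered and unordered problems agree to first order only when $k=2$. These results do not answer the question of \cite{GKS} in full; Section \ref{sec:conclu} says what remains.

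The construction is easiest to describe for $K_{1,2,\dots,2}$. Take all $x\in[n]^k$ whose smallest coordinate occurs at least twice; this is a discrete form of a tropical hyperplane. There are about $\frac k2n^{k-1}$ such points. If $x$ has a unique smallest coordinate $x_i$, then lowering any non-empty set of its other coordinates to $x_i$ produces an edge. So adding $x$ creates a copy of $K_{1,2,\dots,2}$ whose small class lies in the $i$th class of the host. All $k$ orientations are used equally often.

The rest of the paper is arranged as follows. Section \ref{sec:prelim} sets up the notation and gives the general construction. Section \ref{sec:all} proves the lower bound in Theorem \ref{main2}. In Section \ref{sec:structure} we describe the local structure of a sparse saturated $3$-uniform hypergraph, and in Section \ref{sec:count} we use it to prove Theorem \ref{main1}. We close with some remarks.

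\section{Preliminaries}\label{sec:prelim}

Throughout, we put
\[
a=s-1,\qquad b=t-1,\qquad \delta=t-s.
\]
Implicit constants may depend on $k$, $s$, and $t$. We identify the edges of $K^k_n$ with the \emph{cells} of $[n]^k$, while regarding the $k$ vertex classes as disjoint. We reserve the word \emph{edge} for the cells that belong to the hypergraph $G$ under discussion. A \emph{line in direction $i$}, or \emph{$i$-line}, is a set of $n$ cells obtained by fixing all coordinates but the $i$th. A copy of $K_{s,t,\dots,t}$ is a product $Y_1\times\dots\times Y_k$ in which one factor has size $s$ and the others have size $t$.

We first prove the upper bounds in both theorems.

\begin{proposition}\label{construction}
There is a $K_{s,t,\dots,t}$-saturated $G\subseteq K^k_n$ with $\frac k2(a+b)n^{k-1}+O(n^{k-2})$ edges.
\end{proposition}

\begin{proof}
In each class, give $a$ vertices level $0$. Give the remaining vertices levels $1,2,\dots,m$, with exactly $\delta$ vertices on each level below $m$ and at most $\delta$ on level $m$. Let a cell be an edge if it has a coordinate of level $0$, or if the smallest level among its coordinates occurs at least twice. Up to an error of $O(n^{k-2})$, the number of edges is
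\[
kan^{k-1}+\binom k2\sum_{r=1}^m\delta^2\big((m-r)\delta\big)^{k-2},
\]
which is $\left(ka+\frac{k\delta}2\right)n^{k-1}+O(n^{k-2})$, as required.

Let $x$ be a non-edge. It has a unique coordinate $x_i$ of smallest level $r$, and $1\le r<m$. Let $Y_i$ consist of $x_i$ and the level $0$ vertices of class $i$. For $j\ne i$, let $Y_j$ consist of $x_j$ and the vertices of class $j$ on levels $0$ and $r$. Then $|Y_i|=s$ and $|Y_j|=t$, and every cell of $Y_1\times\dots\times Y_k$ other than $x$ is an edge.

Now consider any copy $Y_1\times\dots\times Y_k$ of $K_{s,t,\dots,t}$ in $K^k_n$. Every factor meets a positive level, and all but at most one factor meet two positive levels. Let $\mu_j$ and $M_j$ be the smallest and largest positive levels in $Y_j$. Choose $i$ with $M_i$ minimal and, subject to that, with $\mu_i<M_i$ if possible. Then $\mu_i<M_j$ for all $j\neq i$. So the product contains a cell with positive levels and a unique smallest level, and this cell is not an edge. Hence $G$ is $K_{s,t,\dots,t}$-free.
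\end{proof}

From now on, $G$ is strongly $K_{s,t,\dots,t}$-saturated and $n$ is large. We may assume that $|G|\le kbn^{k-1}$, since otherwise both lower bounds hold. For each non-edge $x$, fix a copy of $K_{s,t,\dots,t}$ completed by $x$, and write it as
\[
\prod_{i=1}^k\big(B_i(x)\cup\{x_i\}\big),\qquad x_i\notin B_i(x).
\]
We call it the \emph{box} of $x$. One set $B_i(x)$ has size $a$, and its direction is the \emph{short} direction of $x$. The other sets have size $b$, and their directions are \emph{long}.

\section{A lower bound for every uniformity}\label{sec:all}

The proof in this section uses the linear algebra method, in the spirit of \cite{A,BBMR}. Applied once, that method cannot beat \eqref{weak}. We instead apply it to a growing chain of spaces, using at each step only the non-edges whose boxes are suitably oriented.

For $\theta\in\{0,\dots,b\}^k$, let $W_\theta$ be the space of real functions on $[n]^k$ spanned by the functions $y\mapsto y_i^e\mathbf 1_L(y)$, where $i\in[k]$, $L$ is an $i$-line, and $0\le e<\theta_i$. For $X\subseteq[n]^k$, let $\rho_\theta(X)$ be the dimension of the restriction of $W_\theta$ to $X$. Let $X_\theta$ be the set of non-edges $x$ with $|B_i(x)|\ge\theta_i$ for every $i$.

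\begin{lemma}\label{span}
If $X\subseteq X_\theta$, then $\rho_\theta(G\cup X)=\rho_\theta(G)$.
\end{lemma}

\begin{proof}
Let $x\in X_\theta$. The divided difference on $B_i(x)\cup\{x_i\}$ is a linear functional with non-zero coefficients that annihilates all polynomials of degree less than $\theta_i$. The tensor product of these $k$ functionals annihilates $W_\theta$, is supported on the box of $x$, and has a non-zero coefficient at $x$. Hence a function in $W_\theta$ that vanishes on $G$ also vanishes at $x$.
\end{proof}

\begin{lemma}\label{step}
Suppose that $\theta'$ is obtained from $\theta$ by increasing one coordinate by $1$. Then
\[
\rho_{\theta'}(G)-\rho_\theta(G)\ge |X_{\theta'}|/n-O(n^{k-4/3}).
\]
\end{lemma}

\begin{proof}
Start with $X_{\theta'}$. As long as some line contains between $1$ and $\sqrt n$ of the remaining cells, delete those cells. The resulting set $X$ has size at least $|X_{\theta'}|-kn^{k-1/2}$. By Lemma \ref{span},
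\[
\rho_{\theta'}(G)-\rho_\theta(G)=\rho_{\theta'}(G\cup X)-\rho_\theta(G\cup X)\ge\rho_{\theta'}(X)-\rho_\theta(X).
\]
The inequality holds because restriction maps the quotient $W_{\theta'}|_{G\cup X}/W_\theta|_{G\cup X}$ onto $W_{\theta'}|_X/W_\theta|_X$.

Let $\ell_i$ be the number of $i$-lines that meet $X$. Then $\ell_i\ge|X|/n$ and $\rho_\theta(X)\le\sum_i\theta_i\ell_i$. It therefore suffices to show that
\begin{equation}\label{rank}
\rho_{\theta'}(X)\ge\sum_i\theta'_i\ell_i-O(n^{k-4/3}).
\end{equation}
Choose each element of $[n]$ independently with probability $n^{-1/3}$. By Chernoff's inequality, some outcome $Y$ has size at most $2n^{2/3}$ and has the following property: every line that meets $X$ contains at least $b$ cells of $X$ whose varying coordinate is in $Y$. Among the lines that meet $X$, keep those with no fixed coordinate in $Y$. This discards $O(n^{k-4/3})$ lines. On each kept $i$-line, mark $\theta_i'$ cells of $X$ whose varying coordinate is in $Y$. A marked cell lies on only one kept line. By interpolation on each kept line, the functions in $W_{\theta'}$ take arbitrary values on the marked cells. This proves \eqref{rank}.
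\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bound is Proposition \ref{construction}. Let $N_i$ be the number of non-edges with short direction $i$, and number the directions so that $N_1\le\dots\le N_k$. Note that $\sum_iN_i=n^k-O(n^{k-1})$.

Increase $\theta$ by unit steps from $(0,\dots,0)$ to $(a,\dots,a)$. During these $ka$ steps, $X_\theta$ contains every non-edge. Next, for $m=1,\dots,k-1$ in turn, increase $\theta_m$ from $a$ to $b$. During the $\delta$ steps for $m$, the set $X_\theta$ contains every non-edge whose short direction exceeds $m$. Since $\rho_\theta(G)\le|G|$ for every $\theta$, summing Lemma \ref{step} over all steps gives
\begin{align*}
|G|&\ge kan^{k-1}+\frac\delta n\sum_{i=1}^k(i-1)N_i-O(n^{k-4/3})\\
&\ge\left(ka+\frac{(k-1)\delta}2\right)n^{k-1}-O(n^{k-4/3}).
\end{align*}
This is the required lower bound.
\end{proof}

\section{Finding the local structure}\label{sec:structure}

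In this section and the next, $k=3$. A \emph{plane} is a set of $n^2$ cells obtained by fixing one coordinate. Every line lies in two planes. As in \cite{BFP,CCH}, we separate objects of large and small degree, but here we do so for lines as well as for vertices.

Fix a large integer $N$; implicit constants will not depend on it. The intervals $(D,D^5]$ with $D=N^{5^r}$ and $0\le r<N$ are disjoint. So we can choose such a $D$ for which at most $3|G|/N$ edges lie on a line whose number of edges is in $(D,D^5]$. Let $Z$ be the set of vertices of degree greater than $Dn$. A line is \emph{light} if it contains at most $D$ edges and neither of its two fixed vertices is in $Z$. Otherwise it is \emph{heavy}. There are at most $9|G|/D$ heavy lines.

Below, $u,v,w$ denote the three directions in an arbitrary order, and we list coordinates in that order. For a non-edge $x$, let
\[
P_u(x)=\{(y_u,x_v,x_w):y_u\in B_u(x)\}\subseteq G.
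\]
We say that $y_u\in B_u(x)$ is \emph{$v$-light} if the $v$-line through $(y_u,x_v,x_w)$ is light. We write $u\to v$ if some vertex of $B_u(x)$ is $v$-light.

\begin{definition}
A cell $x$ is \emph{good} if it is a non-edge and the following hold for every order $u,v,w$.
\begin{enumerate}
\item[(G1)] The three lines through $x$ are light.
\item[(G2)] No edge of $P_u(x)$ lies on a line whose number of edges is in $(D,D^5]$.
\item[(G3)] If $u\to v$, then $v\not\to u$.
\item[(G4)] If $u\to v$, then every vertex of $B_v(x)\setminus Z$ is $w$-light.
\item[(G5)] If $u\to v$ and $v\to w$, then $B_w(x)\subseteq Z$.
\end{enumerate}
All other cells are \emph{bad}.
\end{definition}

\begin{lemma}\label{good}
There are $O(n^3/N)$ bad cells.
\end{lemma}

\begin{proof}
There are $O(n^2)$ edges, and (G1) and (G2) fail for $O(n^3/N)$ cells. We count the remaining bad cells by the first condition that they violate. Suppose that $x$ satisfies (G1) and (G2), and that $y\in B_u(x)\setminus Z$ is not $v$-light. Then $y$ and $x_w$ lie together in more than $D^5$ edges. Given $y$, this leaves at most $n/D^4$ choices for $x_w$.

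If (G3) fails, take a $v$-light $y_u\in B_u(x)$ and a $u$-light $y_v\in B_v(x)$. The cell $(y_u,y_v,x_w)$ is an edge. The edges $(y_u,x_v,x_w)$ and $(x_u,y_v,x_w)$ lie on light lines through it. So there are $O(D^2|G|)$ such cells $x$.

If (G4) fails, take a $v$-light $y_u$ and a vertex $y_v\in B_v(x)\setminus Z$ that is not $w$-light. Given the edge $(y_u,y_v,x_w)$, there are at most $D$ choices for $x_v$ and at most $n/D^4$ for $x_u$. So there are $O(|G|n/D^3)$ such cells.

If (G5) fails, take a $v$-light $y_u$, a $w$-light $y_v$, and $y_w\in B_w(x)\setminus Z$. By (G3), $y_w$ is not $v$-light. Given the edge $(y_u,y_v,y_w)$, there are at most $n/D^4$ choices for $x_u$, then at most $D$ for $x_w$, and then at most $D$ for $x_v$. So there are $O(|G|n/D^2)$ such cells.
\end{proof}

\begin{lemma}\label{corner}
Let $x$ be good, let $y_u\in B_u(x)$ be $v$-light, and put
\[
Q=\{(y_u,y_v,x_w):y_v\in B_v(x)\}\subseteq G.
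\]
Then the $u$-line through any edge of $Q$ is heavy. If the $w$-line through an edge of $Q$ is light, then it contains $|B_w(x)|$ edges that lie on no other light line.
\end{lemma}

\begin{proof}
The $u$-line through $(y_u,y_v,x_w)$ passes through $(x_u,y_v,x_w)$, so it is heavy by (G3). If the $w$-line is light, then $y_v\notin Z$. Hence $v\to w$ by (G4), and $B_w(x)\subseteq Z$ by (G5). The edges $(y_u,y_v,y_w)$ with $y_w\in B_w(x)$ are as required.
\end{proof}

We next set aside the lines that have enough edges to themselves. Initially, declare every light line \emph{active}. As long as some active line contains $b$ edges that lie on no other active line, assign $b$ such edges to it and declare it \emph{settled} instead of active. No edge is assigned twice, and at the end no assigned edge lies on an active line. From now on, `active' refers to the end of this process.

An edge on an active line $L$ is \emph{private} if it lies on no other active line. Let $\alpha(L)$ be the number of private edges on $L$, so that $\alpha(L)<b$. We call an active line \emph{rich} if $\alpha(L)\ge a$ and \emph{poor} otherwise. There are no poor lines when $s=1$.

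The following observation will be used twice. In Lemma \ref{corner}, if $w$ is long, then no $w$-line through an edge of $Q$ is active. Thus,
\begin{equation}\label{private}
\text{if $w$ is long, then the edges of $Q$ lie on no active line except possibly their $v$-line.}
\end{equation}

\begin{definition}
Let $x$ be a good cell with short direction $i$, and let $\Pi$ be the plane through $x$ perpendicular to direction $i$. By (G3), we can fix names $j,l$ for the long directions so that $j\not\to l$. We attach the following sets of $b$ edges to lines of $\Pi$.
\begin{itemize}
\item The $l$-line through $x$ gets the \emph{top set} $P_l(x)$.
\item The $j$-line through $x$ gets the \emph{hub set} $P_j(x)$.
\item Each light $j$-line through an edge of $P_l(x)$ gets a \emph{hub set}, consisting of the other $b$ edges of the box of $x$ on that line.
\end{itemize}
A set attached to $L$ in this way is a \emph{$\Pi$-set} of $L$. We say that $L$ is a \emph{hub in $\Pi$} if one of its $\Pi$-sets is a hub set.
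\end{definition}

When a line $L$ and a plane $\Pi\supseteq L$ are given, $\Pi'$ denotes the other plane containing $L$. For $p\in L$, we write $L_\Pi(p)$ for the line through $p$ in $\Pi$ other than $L$. The third line through $p$ is then $L_{\Pi'}(p)$, and it is perpendicular to $\Pi$.

\begin{lemma}\label{sets}
Let $L$ be active, and let $p$ belong to a $\Pi$-set $S$ of $L$.
\begin{enumerate}
\item[(a)] If $S$ is a hub set, then $L_\Pi(p)$ is heavy. If $S$ is a top set and $L_\Pi(p)$ is active, then $L_\Pi(p)$ is a hub in $\Pi$.
\item[(b)] If $L_{\Pi'}(p)$ is active, then it contains $a$ private edges whose lines parallel to $L$ are heavy. In particular, it is rich.
\end{enumerate}
Moreover, every poor line that contains a good cell has a set attached to it.
\end{lemma}

\begin{proof}
Let $S$ arise from $x$, with $i,j,l$ as in the definition. For $S=P_j(x)$, part (a) holds because $j\not\to l$. For the other hub sets it follows from Lemma \ref{corner}, and for the top set it holds by definition.

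If $S=P_u(x)$ with $u\in\{j,l\}$, part (b) follows from Lemma \ref{corner} and \eqref{private} with $v=i$. For the other hub sets, apply the second assertion of Lemma \ref{corner} with $(u,v,w)=(l,j,i)$.

Finally, let $x$ be any good cell, with short direction $i$, and let $p\in P_i(x)$. If the line through $p$ in a long direction $v$ were active, then \eqref{private} with $u=i$ would give it $b$ private edges, which is impossible. So if the $i$-line through $x$ is active, then all $a$ edges of $P_i(x)$ are private, and the line is rich. A poor line through $x$ therefore has a long direction, and it receives a set from $x$.
\end{proof}

The lines that will be short of edges in our count are the following.

\begin{definition}
A line $L\subseteq\Pi$ is \emph{critical in $\Pi$} if it is rich, it has no $\Pi'$-set, and each of its $\Pi$-sets (if any) contains an edge that lies on a poor line.
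\end{definition}

By Lemma \ref{sets}, no edge in a hub set of a rich line lies on a poor line. So a hub in $\Pi$ is not critical in $\Pi$.

\begin{lemma}\label{critical}
Let $L^*$ be critical in $\Pi$, and let $L\subseteq\Pi$ be an active line that crosses $L^*$ in a good cell. Then one of the following holds.
\begin{enumerate}
\item[(i)] The line $L$ has a set in its other plane $\Pi'$.
\item[(ii)] We have $s>1$, and $L$ has a hub set in $\Pi$ containing two edges $p$ for which $L_{\Pi'}(p)$ is light.
\end{enumerate}
In particular, $L$ is not critical in $\Pi$.
\end{lemma}

\begin{proof}
Let $x$ be the common cell. Its short direction is not that of $L$, since $L^*$ has no set in its other plane. If its short direction is that of $L^*$, then (i) holds.

In the remaining case, $x$ gives $\Pi$-sets to both lines. As $L^*$ is critical, it receives the top set $P_l(x)$, and some edge of this set lies on a poor line. In particular, $s>1$. By Lemma \ref{sets}(b), this poor line is a $j$-line, so $l\to j$. Each vertex of $B_j(x)\cap Z$ gives it a private edge, and hence $|B_j(x)\cap Z|\le a-1$. By (G4), at least $b-a+1\ge2$ vertices of $B_j(x)$ are $i$-light. So the hub set $P_j(x)$ of $L$ satisfies (ii).
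\end{proof}

\section{Counting the edges}\label{sec:count}

We now assume that $s=1$ or $s=t-1$, and prove the lower bound in Theorem \ref{main1} by discharging. A \emph{flag} is a pair $(L,\Pi)$ consisting of a line and a plane that contains it. There are $6n^2$ flags. Every edge starts with four units of charge, and we aim to leave an average of about $a+b$ units on each flag.

A critical line may be unable to collect its share. Lemma \ref{critical} allows the lines crossing it to make up the loss. This is a three-dimensional counterpart of the count in \cite[Proposition 2.1]{GKS}, where one vertex of small degree forces edges throughout the opposite class.

Call a line \emph{typical} if it contains at most $n/\sqrt N$ bad cells. A typical line contains a good cell, so it is light. By Lemma \ref{good}, only $O(n^2/\sqrt N)$ lines are not typical. If some typical line is critical in a plane $\Pi$, choose one such line $L^*$ and call $\Pi$ \emph{oriented}. The lines of $\Pi$ parallel to $L^*$ are then its \emph{columns}, and the others are its \emph{rows}. A flag $(L,\Pi)$ is \emph{exceptional} if $L$ is not typical, or if $L$ is a row of $\Pi$ that crosses $L^*$ in a bad cell. There are $O(n^2/\sqrt N)$ exceptional flags.

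\subsection*{Selecting edges}

For an active line $L$, put $d(L)=b-\alpha(L)$. Every set attached to $L$ has at least $d(L)$ non-private edges. To \emph{select from} a $\Pi$-set means to choose a subset $S_\Pi(L)$ of $d(L)$ non-private edges in it. The lines select as follows.

\begin{itemize}
\item A poor line that is a hub in both of its planes selects from a hub set in each plane. Any other poor line with an attached set selects from just one set, which is a hub set if possible.
\item A rich line selects from one $\Pi$-set for each plane $\Pi$ in which it has a set. It uses a hub set if possible. Failing that, it uses a top set with no edge on a poor line, if there is one.
\item There is one special rule. Suppose that $s=t-1$, that a rich line $L$ has no $\Pi'$-set, and that one of its hub sets in $\Pi$ has at least two non-private edges. Then $S_\Pi(L)$ consists of two such edges instead of one.
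\end{itemize}

An edge is \emph{single}, \emph{double}, or \emph{triple} if it is selected by exactly one, two, or three lines. A double edge is \emph{shared in} the plane spanned by its two selecting lines. By Lemma \ref{sets}(a), an edge of a hub set is never triple.

\begin{claim}\label{selection}
\begin{enumerate}
\item[(a)] If a poor line is not a hub in both of its planes, then all the edges that it selects are single.
\item[(b)] If $p$ is triple, then each line $L$ through $p$ has $p\in S_\Pi(L)$ for exactly one plane $\Pi$, and $L$ is a hub in $\Pi'$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose that $L$ is poor and that another line $M$ selects an edge $p\in L$ from a $\Sigma$-set. By Lemma \ref{sets}(b), $L$ lies in $\Sigma$. By Lemma \ref{sets}(a), it is a hub in $\Sigma$. If this is the only plane in which $L$ is a hub, then $L$ selects from a hub set in $\Sigma$. That set does not contain $p$, because $M$ is not heavy.

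(b) All three lines select $p$ from top sets, so they are rich. Let $L$ and $M$ be two of them, spanning the plane $\Sigma$. If $p\in S_\Sigma(L)$, then $M$ is a hub in $\Sigma$, and so $p\notin S_\Sigma(M)$. Thus $p$ is selected at most once in each of its three planes. As it is selected by three lines, it is selected exactly once in each plane and exactly once by each line. In the plane where a given line does not select $p$, the other line does, so the given line is a hub there.
\end{proof}

\subsection*{Moving the charge}

First, the edges give charge to the flags.
\begin{itemize}
\item An edge that is assigned to a settled line $L$, is private on $L$, or is single and selected by $L$, gives two units to each flag of $L$.
\item A double edge gives one unit to each of the four flags of its selecting lines.
\item A triple edge $p$ gives one unit to $(L,\Pi')$ whenever $p\in S_\Pi(L)$.
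\end{itemize}
These classes of edges are disjoint, and by Claim \ref{selection}(b) no edge gives more than four units.

Second, the flags make payments. Let $p$ be a double edge, selected by $L$ and $M$ and shared in $\Pi$, and let $\Pi'$ be the other plane of $L$. We apply the following two rules, and also the same rules with $L$ and $M$ interchanged.
\begin{enumerate}
\item[(T1)] If $p\in S_\Pi(L)$, then $(M,\Pi)$ pays one unit to $(L,\Pi')$.
\item[(T2)] If $p\in S_{\Pi'}(L)$, and $L$ is poor or is a row of $\Pi$, then $(M,\Pi)$ pays one unit to $(L,\Pi)$.
\end{enumerate}
By Lemma \ref{sets}, the flag $(M,\Pi)$ pays under (T1) only if $M$ is a hub in $\Pi$, and under (T2) only if $M$ is rich. Every flag ends with at least $-4b$ units.

\begin{claim}\label{poor}
If $L$ is settled, or is poor and typical, then each flag of $L$ ends with at least $2b$ units.
\end{claim}

\begin{proof}
This is clear for a settled line. Let $L$ be poor and typical, and write $\alpha=\alpha(L)$ and $d=d(L)$. By Lemma \ref{sets}, $L$ has an attached set. If it is not a hub in both planes, then it selects $d$ single edges. So each of its flags receives $2\alpha+2d=2b$ units and pays nothing.

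Otherwise, $S_\Pi(L)$ and $S_{\Pi'}(L)$ come from hub sets. They are disjoint, since a common edge would be private. So $(L,\Pi)$ receives at least $2\alpha+2d$ units from edges. It pays only under (T1), at most once for each edge of $L$ shared in $\Pi$. Such an edge belongs to $S_{\Pi'}(L)$, so $(L,\Pi)$ receives one unit for it under (T2).
\end{proof}

For a rich line $L$, the \emph{basic income} of $(L,\Pi)$ consists of the $2\alpha(L)$ units from private edges, together with one unit for each single or double edge selected by $L$. We call everything else that the flag receives its \emph{bonus}.

\begin{claim}\label{rich}
Let $L\subseteq\Pi$ be rich, and write $\alpha=\alpha(L)$ and $d=d(L)$. The basic income of $(L,\Pi)$ minus its payments is
\begin{enumerate}
\item[(a)] at least $2\alpha$, if $L$ is a column of $\Pi$;
\item[(b)] at least $2\alpha+d$, if $L$ is neither a column of $\Pi$ nor critical in $\Pi$.
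\end{enumerate}
\end{claim}

\begin{proof}
Let $m$ be the number of edges selected by $L$ that are shared in $\Pi$. The flag pays only for these edges.

\textbf{Case 1}: $L$ is a hub in $\Pi$. No edge of $S_\Pi(L)$ is triple or shared in $\Pi$. So the $m$ edges belong to $S_{\Pi'}(L)$, we have $m\le d$, and the basic income is at least $2\alpha+d+m$. The flag pays at most $m$ units under (T1). By Lemma \ref{sets}(b), none of the $m$ edges lies on a poor line. So the flag pays under (T2) only if $L$ is a column, and then it pays at most $m\le d$ units. Both assertions follow.

\textbf{Case 2}: $L$ is not a hub in $\Pi$. The flag pays nothing under (T1), and at most one unit for each of the $m$ edges under (T2). This gives (a). In the situation of (b), it pays only for edges shared with poor lines. It is therefore enough to find $d$ edges selected by $L$ that are not triple and lie on no poor line of $\Pi$.

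If $L$ has a $\Pi'$-set, take $S_{\Pi'}(L)$. Its edges lie on no poor line of $\Pi$ by Lemma \ref{sets}(b), and they are not triple by Claim \ref{selection}(b). If $L$ has no $\Pi'$-set, then, as it is not critical, it has a $\Pi$-set with no edge on a poor line. Then $S_\Pi(L)$ was selected from such a set. Its edges are not triple, by Claim \ref{selection}(b) and since $L$ is not a hub in $\Pi'$.
\end{proof}

\begin{claim}\label{row}
If $L$ is a rich row of $\Pi$ and $(L,\Pi)$ is not exceptional, then $(L,\Pi)$ ends with at least $2b$ units.
\end{claim}

\begin{proof}
Write $\alpha=\alpha(L)$ and $d=d(L)$, so that $2b=2\alpha+2d$. Lemma \ref{critical} applies to $L$. In particular, $L$ is not critical in $\Pi$.

\textbf{Case 1}: $L$ has a $\Pi'$-set. By Claim \ref{rich}(b), it suffices to find one unit of bonus for each $p\in S_{\Pi'}(L)$. If $p$ is single, this is its second unit. If $p$ is triple, it is the unit that $p$ gives directly. If $p$ is shared in $\Pi$, it comes from (T2). If $p$ is shared in $\Pi'$, it comes from (T1), applied in the plane $\Pi'$.

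\textbf{Case 2}: $L$ has no $\Pi'$-set. Then Lemma \ref{critical}(ii) holds, so $s>1$. By our assumption on $s$, we have $b=a+1$, and hence $\alpha=a$ and $d=1$. The line $L$ selects only from a hub set in $\Pi$, so $(L,\Pi)$ pays nothing. If the special rule applies, the flag receives at least $2a+2=2b$ units.

Otherwise, each hub set of $L$ has exactly one non-private edge, and so it contains all $a$ private edges of $L$. By Lemma \ref{critical}(ii), there is then a private edge $q\in L$ for which $L_{\Pi'}(q)$ is light. Let $p$ be the edge selected by $L$. We show that $p$ is single, which again gives the flag $2a+2$ units.

Suppose that another line $M$ selects $p$. Since $L_\Pi(p)$ is heavy, $M=L_{\Pi'}(p)$. If $M$ selects $p$ from a $\Pi'$-set, then $L$ is a hub in $\Pi'$ by Lemma \ref{sets}(a), contrary to the assumption of this case. So $M$ selects $p$ from a set in its other plane. By Lemma \ref{sets}(b), $L$ then has $a$ private edges whose lines parallel to $M$ are heavy. These are all the private edges of $L$, which contradicts the choice of $q$.
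\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bound is Proposition \ref{construction}. For the lower bound, consider the non-exceptional flags of a plane $\Pi$. Their lines are settled, poor, or rich.

If $\Pi$ is not oriented, none of these lines is critical in $\Pi$. For a rich line we have $2\alpha+d=\alpha+b\ge a+b$. So, by Claims \ref{poor} and \ref{rich}(b), each of these flags ends with at least $a+b$ units. If $\Pi$ is oriented, then by Claims \ref{poor}, \ref{rich}(a), and \ref{row}, the flag of a column ends with at least $2a$ units and the flag of a row with at least $2b$.

In either case, these targets add up to $2n(a+b)$ over the $2n$ flags of $\Pi$. An exceptional flag misses its target by at most $6b$. Summing over the $3n$ planes, we obtain
\[
4|G|\ge 6(a+b)n^2-O(n^2/\sqrt N).
\]
This holds for every fixed large $N$ once $n$ is sufficiently large, and $a+b=s+t-2$. The theorem follows.
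\end{proof}

\section{Concluding remarks}\label{sec:conclu}

Neither lower bound uses the assumption that $G$ is $K_{s,t,\dots,t}$-free. So both theorems also hold for strong saturation.

The restriction on $s$ in Theorem \ref{main1} enters the count only in Case 2 of Claim \ref{row}. That case does not arise for $s=1$, and for $s=t-1$ the row is only one unit short. For $1<s<t-1$ it may be short by as many as $t-s$ units, and we have not been able to recover them. In that range, Theorem \ref{main2} places the leading coefficient between $2s+t-3$ and $\frac32(s+t-2)$. It would be interesting to know whether the tropical construction is always asymptotically optimal. The first case left open for $k=3$ is $K_{2,4,4}$, and the first for $k=4$ is $K_{1,2,2,2}$, where the coefficient lies between $3/2$ and $2$.

We have not treated other lists of class sizes. The general problem contains a classical question of coding theory: a subhypergraph of $K^k_n$ is strongly $K_{1,\dots,1,2}$-saturated precisely when it is a covering code of radius one, as studied by Rodemich \cite{R}. The case of three distinct sizes with $k=3$ seems a natural next step.

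\end{document}
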